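# Topology change for the vacuum Einstein equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct solutions of the vacuum Einstein equations along which the topology of space changes. Let $M$ be any closed manifold of dimension $n\ge5$, and let $M'$ be obtained from it by surgery on disjoint spheres of dimension at least two and codimension at least three. The trace of the surgery carries a Ricci-flat Lorentzian metric, with a time function running from $M$ to $M'$, which is $C^\infty$ except at one spacetime point for each sphere. Near such a point the solution is a perturbation of a rescaled static metric. One sphere shrinks at a prescribed rate, such as $e^{-1/|t|}$, space passes through a cone at $t=0$, and the complementary sphere grows. The curvature stays bounded in $L^2$ on the time slices. In particular, any two closed simply connected spin five-manifolds are joined by such a spacetime, and the standard seven-sphere can evolve into each exotic seven-sphere.

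## 1. Introduction

### 1.1 Set-up and History

We study Lorentzian metrics $g$ on a cobordism $W$ between closed $n$-manifolds $M$ and $M'$ which satisfy

$$\operatorname{Ric}(g)=0. \tag{1}$$

The question is whether a solution can lead from $M$ to a different manifold $M'$. Geroch [G] showed that a compact, time-oriented Lorentzian cobordism with spacelike boundary and no closed timelike curves is a product. Tipler [T] showed that, under energy and genericity conditions, allowing such curves does not help. Some singularity must therefore be admitted, and the smallest possible singular set is a finite set of spacetime points.

Metrics that degenerate only at the critical points of a Morse function have been studied by Sorkin and his collaborators [LS], [BDGSS]. They are not required to solve (1). Horowitz [H] obtained topology-changing solutions in the first order formalism, where degenerate frames are allowed and solutions may be pulled back by maps that are not diffeomorphisms.

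A second line of work starts from a Ricci-flat cone with two different smoothings. Examples are the conifold [CO] and the cone over a product of spheres, which Kol [Ko] proposed as a model for the black hole–black string transition. There the topology changes along a family of static metrics, and the parameter of the family is not time. When Butcher and Saffin [BS] evolved collapsing conifolds numerically, they found black holes. For the Ricci flow, Angenent and Knopf [AK] constructed solutions that change topology through a cone. For (1), Rodnianski and Shlapentokh-Rothman [RS] constructed naked singularities in dimension $3+1$. These have limited regularity on a light cone and involve no change of topology.

We know of no earlier solution of (1), in spacetime dimension at least four, which changes the topology of space and is smooth and nondegenerate outside finitely many points. We construct such solutions for every $n\ge5$, starting from an arbitrary closed manifold.

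Our method comes from Shahshahani's construction [Sh] of blow up for wave maps on $S^2\times\mathbb R$, which builds on Krieger, Schlag and Tataru [KST]. One takes a static solution of a model problem, rescales it at a prescribed rate, and regards every term absent from the model as a source. The error is reduced by repeatedly solving ordinary differential equations with zero data on the axis. A contraction in a strongly weighted space then removes it.

Scales that vanish faster than any power have been used for semilinear waves in [JK], [Ka] and [Col]. We also use the classical device of exchanging time and space in $1+1$ dimensions. It turns our last step into a Fuchsian problem, like those in [KR].

### 1.2 General Outline

Fix $p,q\ge2$ and put $\ell=p+q=n-1$. A surgery replaces $D^{p+1}\times S^q$ by $S^p\times D^{q+1}$. Near its critical point, the trace of the surgery is modelled on $\mathbb R^{p+1}_\xi\times\mathbb R^{q+1}_\eta$ with

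$$t=|\xi|^2-|\eta|^2,\qquad x=2|\xi||\eta|.$$

Where $x>0$ we use $t$, $x$, $\xi/|\xi|$ and $\eta/|\eta|$ as coordinates. With $g_p,g_q$ the unit round metrics, we look for

$$g=e^{2\omega}(-dt^2+dx^2)+a^2g_p+b^2g_q, \tag{2}$$

where $\omega,a,b$ depend on $(t,x)$. Write

$$A=\log a,\quad B=\log b,\quad S=pA+qB,\quad \Box=\partial_x^2-\partial_t^2,\quad \langle u,v\rangle=u_xv_x-u_tv_t .$$

The components of (1) along the two spheres, and its trace over the $(t,x)$ plane, are

$$\begin{aligned}
\Box A+\langle S,A\rangle&=(p-1)e^{2\omega-2A},\\
\Box B+\langle S,B\rangle&=(q-1)e^{2\omega-2B},\\
2\Box\omega+p(\Box A+\langle A,A\rangle)+q(\Box B+\langle B,B\rangle)&=0 .
\end{aligned}\tag{3}$$

The remaining two components will follow from the Bianchi identity.

We use three static solutions with $\omega=0$. The first is the cone

$$dy^2+y^2\sigma,\qquad \sigma=c_p^2g_p+c_q^2g_q,\qquad c_p^2=\frac{p-1}{\ell-1},\quad c_q^2=\frac{q-1}{\ell-1}.$$

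The other two are Böhm's complete Ricci-flat metrics [B],

$$Q_\pm=dy^2+a_\pm(y)^2g_p+b_\pm(y)^2g_q .$$

Here $Q_-$ lives on $\mathbb R^{p+1}\times S^q$, with $a_-(0)=0$ and $b_-(0)=1$. The metric $Q_+$ lives on $S^p\times\mathbb R^{q+1}$, with $a_+(0)=1$ and $b_+(0)=0$. Both are asymptotic to the cone.

Call a continuous function $\lambda:\mathbb R\to[0,1]$ *admissible* if it vanishes exactly at $t=0$, is smooth elsewhere, and satisfies

$$|\partial_t^k\log\lambda|\le C_{k,\delta}\lambda^{-\delta}\qquad\text{for all }k\ge1,\ \delta>0. \tag{4}$$

An example is $e^{-1/|t|}$. By (4), each $\lambda^\delta$ is Lipschitz, so $\lambda$ vanishes to infinite order. Our first approximation is $\omega=0$ and

$$(a_0,b_0)=\begin{cases}\lambda\,(a_\pm,b_\pm)(x/\lambda),&\pm t>0,\\ (c_px,\,c_qx),&t=0.\end{cases} \tag{5}$$

**Theorem 1.** *Let $M$ be a closed connected manifold of dimension $n\ge5$. Let $M'$ be obtained by surgery on finitely many disjoint framed spheres of dimensions $q_j$, with $2\le q_j\le n-3$, and let $W$ be the trace of the surgery. Let $\lambda$ be admissible.*

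*Then there are a Morse function $t:W\to[-T,T]$ and a continuous symmetric two-tensor $g$ on $W$ with the following properties. The extreme levels of $t$ are $M$ and $M'$. There is one critical point $P_j$ for each sphere, and all of them lie on $\{t=0\}$. Moreover:*

*(i) On $W\setminus\{P_j\}$ the tensor $g$ is a $C^\infty$ Lorentzian metric solving (1), and the level sets of $t$ are spacelike.*

*(ii) Near $P_j$ the metric has the form (2), with $q=q_j$, and for every $\delta>0$*

$$|\omega|+|\log(a/a_0)|+|\log(b/b_0)|\le C_\delta x^{2-\delta}.$$

*The slices, rescaled by $\lambda(t)^{-2}$, converge locally uniformly to $Q_\pm$ as $t\to0^\pm$. At $P_j$ we have $g=O(|\xi|^2+|\eta|^2)$, and the Kretschmann scalar is unbounded.*

*(iii) Uniformly in $t$, the spacetime curvature is bounded in $L^2$ of the slices, and their second fundamental form is bounded in $L^s$ for every $s<\infty$. As $t\to0$ from either side, the slices converge in the Gromov–Hausdorff sense to the same compact space with conical points.*

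Norms of tensors are taken in orthonormal frames adapted to the slices. By (i), the metric is smooth across the past and future light cones of each $P_j$. We call such a spacetime a *vacuum transition* from $M$ to $M'$.

**Corollary 2.** *(a) Two closed, oriented, simply connected manifolds of dimension $n\ge5$ are linked by a finite chain of vacuum transitions if and only if they are both spin and spin cobordant, or both non-spin and oriented cobordant. At most $n-4$ transitions are needed.*

*(b) Any two closed simply connected spin five-manifolds are joined by a single vacuum transition.*

*(c) There is a single vacuum transition from the standard $S^7$ to each exotic seven-sphere.*

The links of a chain in (a) are separate spacetimes. We claim neither that our solutions are stable nor that their future is determined by their past.

**Remark.** The condition $p,q\ge2$ is sharp for transitions modelled, as in (ii), on complete Ricci-flat metrics of Euclidean volume growth on $\mathbb R^{p+1}\times S^q$ and $S^p\times\mathbb R^{q+1}$. A connected manifold with such a metric has finite fundamental group [An], and it has one end if $n\ge3$ [CG]. These facts exclude $\min(p,q)=1$ and $\min(p,q)=0$, respectively. In particular, spacetime dimensions four and five would need a different mechanism, and we do not settle them.

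### 1.3 Overview of the Proof

In Section 2 we construct the elliptic modifier. In [Sh] the corrections gain powers of the time to blow up. Ours gain powers of $x$, uniformly in $t$. The reason is that time derivatives enter the equations in the combination $x\partial_t$, while by (4) they cost only $x^{-\delta}$. One iteration therefore treats the collapse, the cone and the expansion together.

In Section 3 we remove the remaining error by solving in the $x$ direction, starting from $x=0$. On functions of size $x^N$ the fundamental solution gains a factor $1/N$, which absorbs the singular coefficients. No spectral information about $Q_\pm$ is needed.

In Section 4 we extend the data of this local solution at $t=0$ to vacuum data on the whole singular slice, where there is no symmetry. In Section 5 we evolve these data and assemble $W$. The main results quoted from other papers are stated in the appendix.

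## 2. The Elliptic Profile Modifier

Put $\Theta=x\partial_x$.

**Definition.** $\mathcal S^\mu$ is the space of smooth functions $u$ on $\mathbb R\times(0,1]$ such that

$$|\partial_t^k\Theta^lu|\le C_{k,l,\delta}\,x^{\mu-\delta}\qquad\text{for all }k,l\ge0,\ \delta>0 .$$

We set $\mathcal S^\infty=\bigcap_\mu\mathcal S^\mu$, and use the same notation on narrower strips. A function is *regular* if, on $\{t\ne0\}$, it extends smoothly across $x=0$ as an even function of $x$.

These spaces are preserved by $\partial_t$ and $\Theta$, and $\mathcal S^\mu\mathcal S^\nu\subset\mathcal S^{\mu+\nu}$. A smooth function of finitely many bounded elements of $\mathcal S^0$ lies in $\mathcal S^0$. The even extension of an element of $\mathcal S^{k+1}$ is $C^k$, so elements of $\mathcal S^\infty$ are regular.

Let $A_0,B_0,S_0$ correspond to (5), and define

$$m=(m_1,m_2,m_3,m_4)=\Big(\Theta A_0,\ \Theta B_0,\ \frac{(p-1)x^2}{a_0^2},\ \frac{(q-1)x^2}{b_0^2}\Big).$$

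For $\pm t>0$ this is a function $m_\pm(y)$ of $y=x/\lambda$. At $t=0$ it equals $m_\infty=(1,1,\ell-1,\ell-1)$. On the axis,

$$m_-(0)=(1,0,p-1,0),\qquad m_+(0)=(0,1,0,q-1).$$

**Lemma 3.** *The functions $A_0,B_0$ are smooth on $\{x>0\}$. The functions $m$, $\partial_tA_0$ and $\partial_tB_0$ are regular and belong to $\mathcal S^0$, and $m$ is bounded.*

*Proof.* By Lemma A and (4), there is $\kappa>0$ such that for $t\neq0$ and $0<\delta<\kappa$,

$$|\partial_t^k\Theta^l(m-m_\infty)|\le C\lambda^{-\delta}\min\{1,(\lambda/x)^\kappa\}\le Cx^{-\delta}.$$

The middle expression tends to zero as $t\to0$, locally uniformly in $x>0$. Hence $m$ is smooth across $t=0$ and lies in $\mathcal S^0$. Since $m_3,m_4>0$ determine $A_0,B_0$, these are smooth too.

The same estimate applies to

$$\partial_tA_0=(\log\lambda)'(1-m_1),\qquad \partial_tB_0=(\log\lambda)'(1-m_2).$$

Boundedness and regularity follow from the limits and parities in Lemma A. ∎

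Write $A=A_0+\alpha$, $B=B_0+\beta$ and $w=(\alpha,\beta,\omega)$. For each fixed $t$, the profile (5) solves the static version of (3). Subtracting these static equations, we find that (3) is equivalent to

$$\mathcal E(w):=x^2\Box w-F(m,w,\Theta w)-x^2G(t,x,w_t)=0, \tag{6}$$

where

$$\begin{aligned}
F_1&=m_3(e^{2\omega-2\alpha}-1)-(\Theta S\,\Theta A-\Theta S_0\,\Theta A_0),\\
F_2&=m_4(e^{2\omega-2\beta}-1)-(\Theta S\,\Theta B-\Theta S_0\,\Theta B_0),\\
F_3&=-\tfrac p2\big(F_1+(\Theta A)^2-m_1^2\big)-\tfrac q2\big(F_2+(\Theta B)^2-m_2^2\big),
\end{aligned}$$

and

$$G=\Big(\partial_t^2A_0+S_tA_t,\ \ \partial_t^2B_0+S_tB_t,\ \ -\tfrac12(S_t^2-pA_t^2-qB_t^2)\Big).$$

Since $\Theta A=m_1+\Theta\alpha$ and $\Theta B=m_2+\Theta\beta$, the function $F$ is smooth in its arguments, and $F(m,0,0)=0$. The function $G$ is a quadratic polynomial in $w_t$. Its coefficients are regular elements of $\mathcal S^0$, and those of its quadratic part are constant.

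**Theorem 4.** *There is a regular $w^e\in\mathcal S^2$ with $\mathcal E(w^e)\in\mathcal S^\infty$.*

*Proof.* Let $L$ be the linearization of $x^2\partial_x^2w-F(m,w,\Theta w)$ at $w=0$. It contains no time derivatives. With $V=(v,\Theta v)$ and $E=(0,e)$, the equation $Lv=e$ becomes

$$\Theta V=\mathcal M(m)V+E, \tag{7}$$

where $\mathcal M$ is a $6\times6$ matrix depending polynomially on $m$.

*Step 0: the eigenvalues of $\mathcal M(m_\pm(0))$ and $\mathcal M(m_\infty)$ have real part at most zero.*

Freeze $m=m_-(0)$ and insert $v=x^s(\alpha,\beta,\omega)$, with constant $\alpha,\beta,\omega$. After we use the first two equations to simplify the third, $Lv=0$ reads

$$\begin{aligned}
(s+1)(s+2p-2)\alpha+qs\beta-2(p-1)\omega&=0,\\
s(s+p-1)\beta&=0,\\
\tfrac p2s(s+1)\alpha+\tfrac q2s(s-1)\beta+s(s-1)\omega&=0 .
\end{aligned}$$

The determinant is

$$s^2(s+1)(s+p-1)^2(s+p-2).$$

For $m_+(0)$, exchange $p$ and $q$.

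At $m_\infty$, put $\bar\alpha=(p\alpha+q\beta)/\ell$. The equations become

$$\begin{aligned}
\big(s^2+(\ell-1)s+2(\ell-1)\big)(\alpha-\beta)&=0,\\
(s+1)(s+2\ell-2)\bar\alpha-2(\ell-1)\omega&=0,\\
\tfrac\ell2s(s+1)\bar\alpha+s(s-1)\omega&=0 .
\end{aligned}$$

The determinant is

$$\big(s^2+(\ell-1)s+2(\ell-1)\big)\,s(s+1)(s+\ell-1)(s+\ell-2).$$

As $p,q\ge2$, no root of either determinant has positive real part.

*Step 1: if $E\in\mathcal S^\mu$ with $\mu\ge2$, then (7) has exactly one solution with $V=O(x)$, and $V\in\mathcal S^\mu$.*

Let $\Phi(t;x,x')$ be the propagator of the homogeneous system. We claim that for every $\delta>0$,

$$|\Phi(t;x,x')|\le C_\delta(x/x')^\delta,\qquad 0<x'\le x, \tag{8}$$

uniformly in $t$. By Step 0, each limiting matrix admits an inner product in which $(\mathcal MV,V)\le\frac\delta2|V|^2$. The same inequality, with $\delta$ in place of $\delta/2$, holds for $\mathcal M(m_\pm(y))$ on $y\le y_1$ and on $y\ge y_2$, for suitable $y_1,y_2$. The interval $[y_1,y_2]$ contributes a fixed factor. Since $\Theta=y\partial_y$, none of this depends on $\lambda$. At $t=0$ the matrix is the constant $\mathcal M(m_\infty)$. This proves (8).

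Next,

$$\partial_t\Phi(t;x,x')=\int_{x'}^x\Phi(t;x,z)\,\partial_t[\mathcal M(m)](t,z)\,\Phi(t;z,x')\,\frac{dz}z .$$

Lemma 3 and induction give $|\partial_t^k\Phi|\le C_{k,\delta}(x')^{-\delta}$ for $x'\le x\le1$. Thus

$$V(t,x)=\int_0^x\Phi(t;x,x')E(t,x')\,\frac{dx'}{x'}$$

may be differentiated under the integral, and $\partial_t^kV=O(x^{\mu-\delta})$. Equation (7) supplies the $\Theta$ derivatives. Uniqueness follows from (8) on letting $x'\to0$.

*Step 2: if $E$ is also regular, so is $V$.*

For $t\ne0$, the matrices $2i-\mathcal M(m_\pm(0))$, $i=1,2,\dots$, are invertible by Step 0. Hence (7) has a formal solution $\sum_{i\ge1}V_i(t)x^{2i}$ with smooth coefficients. By Borel's lemma, this is the Taylor series of a smooth function $\tilde V$ that is even in $x$.

For $\zeta\in C_c^\infty(\mathbb R\setminus\{0\})$, the function $\zeta(t)(V-\tilde V)$ is $O(x)$ and solves (7) with a source in $\mathcal S^\infty$. By Step 1 it lies in $\mathcal S^\infty$. So $V$ is regular.

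*Step 3: the iteration.*

Start from $w_0=0$, whose error $e_0=\mathcal E(0)=-x^2G(t,x,0)$ lies in $\mathcal S^2$. Suppose that $w_j\in\mathcal S^2$ and $e_j=\mathcal E(w_j)\in\mathcal S^{2j+2}$ are regular. By Steps 1 and 2 there is a regular $v_{j+1}\in\mathcal S^{2j+2}$ with $Lv_{j+1}=-e_j$. Set $w_{j+1}=w_j+v_{j+1}$.

Let $\mathcal N(w)$ denote $F(m,w,\Theta w)$ minus its linear part. Then

$$e_{j+1}=-\big(\mathcal N(w_{j+1})-\mathcal N(w_j)\big)-x^2\big(\partial_t^2v_{j+1}+G(\partial_tw_{j+1})-G(\partial_tw_j)\big).$$

The first term lies in $\mathcal S^2\mathcal S^{2j+2}$, because $\mathcal N$ vanishes to second order. The second lies in $x^2\mathcal S^{2j+2}$. Hence $e_{j+1}\in\mathcal S^{2j+4}$, and it is regular.

Finally let $w^e=\sum_{j\ge1}\chi(x/x_j)v_j$, where $\chi$ is a cutoff equal to one near zero. If $x_j\to0$ fast enough, Borel's argument gives $w^e-w_j\in\mathcal S^{2j+2}$ for every $j$. It follows that $w^e$ is regular and that $\mathcal E(w^e)\in\mathcal S^{2j+2}$ for every $j$. ∎

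## 3. The Perturbed Equation

**Proposition 5.** *For some $x_0>0$, equation (6) has a solution $w=w^e+\varepsilon$ on $\mathbb R\times(0,x_0]$ with $\varepsilon\in\mathcal S^\infty$. The corresponding metric (2) extends to a smooth solution of (1) on $\{(\xi,\eta)\ne0:\ x<x_0\}$.*

*Proof.* Put $e=\mathcal E(w^e)$ and $Z[\varepsilon]=(\varepsilon,x\varepsilon_x,x\varepsilon_t)$. The equation for $\varepsilon$ is

$$x^2\Box\varepsilon=H(t,x,Z[\varepsilon])-e, \tag{9}$$

where

$$\begin{aligned}
H(t,x,Z)={}&F(m,w^e+Z_0,\Theta w^e+Z_1)-F(m,w^e,\Theta w^e)\\
&+x^2\big(G(w^e_t+Z_2/x)-G(w^e_t)\big).
\end{aligned}$$

The second line is the sum of a linear function of $Z_2$ with coefficients in $\mathcal S^1$ and a quadratic form in $Z_2$ with constant coefficients. Write $|Z|=|Z_0|+|Z_1|+|Z_2|$. For $|Z|\le1$ and $x\le1$ we then have

$$H(t,x,0)=0,\qquad|\partial_ZH|\le C_0,\qquad|\partial_t^k\Theta^l\partial_Z^iH|\le C_{k,l,i}\,x^{-1}. \tag{10}$$

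*Step 1: the fundamental solution.*

The solution of $\Box u=f$ with zero Cauchy data on $x=0$ is

$$\mathcal Tf(t,x)=\frac12\int_0^x\int_{t-(x-z)}^{t+(x-z)}f(t',z)\,dt'\,dz .$$

If $|f|\le x^{N-2}$ with $N\ge2$, then $|\mathcal Tf|\le x^N/(N(N-1))$, and both first derivatives of $\mathcal Tf$ are at most $x^{N-1}/(N-1)$. In the norm

$$\|\varepsilon\|_N=\sup_{\mathbb R\times(0,x_0]}x^{-N}|Z[\varepsilon]|$$

this gives

$$\|\mathcal T(x^{-2}h)\|_N\le\frac3{N-1}\sup x^{-N}|h|. \tag{11}$$

The operator $\mathcal T$ commutes with $\partial_t$ and preserves $\mathcal S^\infty$.

*Step 2: the contraction.*

Fix $N_0\ge2$ with $3C_0/(N_0-1)\le\frac12$. Since $e\in\mathcal S^\infty$, we can choose $x_0\le1$ so that $\|\mathcal T(x^{-2}e)\|_{N_0}\le\frac12$. By (10) and (11), the map

$$\varepsilon\mapsto\mathcal T\big(x^{-2}(H(t,x,Z[\varepsilon])-e)\big)$$

is a contraction of the unit ball of $\|\cdot\|_{N_0}$. Its iterates $\varepsilon_i$, starting from zero, lie in $\mathcal S^\infty$ and converge to a fixed point $\varepsilon$.

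We show by induction on $k$ that $\sup_i\|\partial_t^k\varepsilon_i\|_N<\infty$ for all $N\ge N_0$. It is enough to prove

$$\|\partial_t^k\varepsilon_{i+1}\|_N\le\tfrac12\|\partial_t^k\varepsilon_i\|_N+C_{k,N}.$$

For $k=0$ this follows directly from (10) and (11). For $k\ge1$, the top order term of $\partial_t^k[H(t,x,Z[\varepsilon_i])]$ is $\partial_ZH\cdot Z[\partial_t^k\varepsilon_i]$. By (10), every other term is bounded by $Cx^{-1}$ times a nonempty product of factors $|Z[\partial_t^j\varepsilon_i]|$ with $j<k$. By the induction hypothesis, those terms are $O(x^N)$ for every $N$, uniformly in $i$. Now apply (11).

Higher $x$ derivatives are bounded inductively from

$$\partial_x^2\varepsilon_{i+1}=\partial_t^2\varepsilon_{i+1}+x^{-2}\big(H(t,x,Z[\varepsilon_i])-e\big).$$

Thus $\varepsilon\in\mathcal S^\infty$, and it solves (9).

*Step 3: smoothness on the axis.*

The solution $w$ is regular and vanishes at $x=0$. Near a point with $x=0$ and $t<0$, smooth coordinates are $t$, $\eta/|\eta|$ and $z=2|\eta|\xi\in\mathbb R^{p+1}$. Here $|z|=x$, and

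$$e^{2\omega}dx^2+a^2g_p=\frac{a^2}{x^2}|dz|^2+\frac{e^{2\omega}-a^2/x^2}{x^2}\,(z\cdot dz)^2 .$$

The functions $e^{2\omega}$, $a^2/x^2$ and $b^2$ are smooth, positive and even in $x$. The first two equal one at $x=0$. Hence $g$ is smooth and Lorentzian there. For $t>0$, exchange the two spheres.

*Step 4: the remaining Einstein equations.*

By (3), the Ricci tensor has components only in the $(t,x)$ plane, and it is trace-free. With $\partial_\pm=\partial_t\pm\partial_x$, the contracted Bianchi identity reduces to

$$\partial_\mp\big(e^S\operatorname{Ric}(\partial_\pm,\partial_\pm)\big)=0 .$$

Every null line in the strip reaches $x=0$. If it does so at a time $t\ne0$, then along it $e^S\to0$, while $\operatorname{Ric}(\partial_\pm,\partial_\pm)$ stays bounded by Step 3. So the Ricci tensor vanishes off the two lines $t=\pm x$. By continuity it vanishes on them as well. ∎

## 4. The Constraint Equations on the Singular Slice

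Let $\Sigma$ be $M$ with the surgery spheres removed. The framings identify its ends with $(0,1)\times S^{p_j}\times S^{q_j}$, where $p_j=n-1-q_j$. Vacuum data on $\Sigma$ are pairs $(\gamma,K)$ satisfying

$$R(\gamma)+(\operatorname{tr}K)^2-|K|^2=0,\qquad\operatorname{div}K=d\operatorname{tr}K. \tag{12}$$

If $K=\tau\gamma$ with $\tau$ constant, these reduce to $R(\gamma)=-c$, where $c=n(n-1)\tau^2$.

**Proposition 6.** *There are smooth vacuum data on $\Sigma$ which agree on each end, for small $x$, with the data induced on $\{t=0\}$ by Proposition 5.*

*Proof.* Multiply all the local solutions by a large constant $\Lambda^2$. We undo this scaling at the end. Steps 1 to 3 are carried out on each end, with the same $\Lambda$ and $\tau$.

*Step 1: passing to $K=\tau\gamma$.*

Let $r$ be arclength from the tip, and write

$$\gamma=dr^2+a^2g_p+b^2g_q,\qquad K=k_0\,dr^2+k_aa^2g_p+k_bb^2g_q .$$

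Before scaling, $w\in\mathcal S^2$ and $(k_0,k_a,k_b)=e^{-\omega}(\omega_t,A_t,B_t)\in\mathcal S^0$. So as $\Lambda\to\infty$, the scaled data converge to the cone with $K=0$, in $C^\infty$ on compact subsets of $\{r>0\}$.

Put $\varphi=A-B$, $\varphi_*=\log(c_p/c_q)$ and $k=pk_a+qk_b$. The equations (12) become

$$S'k_0=k'+pA'k_a+qB'k_b,\qquad R(\gamma)+2k_0k+k^2-pk_a^2-qk_b^2=0, \tag{13}$$

with

$$R(\gamma)=p(p-1)e^{-2A}+q(q-1)e^{-2B}-2S''-S'^2-pA'^2-qB'^2 .$$

Regard $\varphi,k_a,k_b$ as free functions, so that $A=(S+q\varphi)/\ell$ and $B=(S-p\varphi)/\ell$. Where $S'>0$, the first equation in (13) determines $k_0$. The second is then a nonsingular second order equation for $S$.

Fix a nonzero $\psi\in C_c^\infty((4,5))$ and a small $\tau>0$. Using a fixed cutoff, leave the free functions unchanged for $r\le3/2$, and make them equal to

$$(\varphi,k_a,k_b)=(\varphi_*+\tau\psi,\ \tau,\ \tau)\qquad\text{for }r\ge2 .$$

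Solve for $S$ with the original Cauchy data at $r=1$. For small $\tau$ and $1/\Lambda$, continuous dependence shows that the solution exists on $[1,8]$ and is close to the cone. In particular $A',B'>0$. It is the original solution for $r\le3/2$.

On $[2,8]$, equation (13) gives $k_0=\tau$. Thus $K=\tau\gamma$ and $R(\gamma)=-c$ there.

*Step 2: on $\Omega=\{3<r<6\}$, the equation*

$$\nabla^2f=f\Big(\operatorname{Ric}(\gamma)-\frac{R(\gamma)}{n-1}\gamma\Big) \tag{14}$$

*has only the zero solution.*

For $3<r<4$ we have $\varphi=\varphi_*$, so $\gamma=dr^2+\rho(r)^2\sigma$ for some function $\rho$. Since $\sigma$ is Einstein, the tangential part of (14) says that $\nabla_\sigma^2f=h\sigma$ on each level set, for some function $h$.

The mixed components show that, on the level set, $f$ is the sum of a function on $S^p$ and a function on $S^q$. The other components then show that $h$ depends only on the first factor, and also only on the second. So $h$ is constant. Integrating the trace gives $h=0$, and $f$ is constant on the level set.

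Along a geodesic, (14) is a linear ordinary differential equation. A solution that vanishes on an open subset of $\Omega$ therefore vanishes identically. Applying this to the difference of $f$ and any rotation of $f$, we get $f=f(r)$ on all of $\Omega$.

The component of (14) along $S^p$ now reads $A'f'=h_1(r)f$ with $h_1$ smooth. Since $A'>0$, a nonzero solution $f$ has no zeros. Subtracting the components along the two spheres then gives

$$\varphi''+\Big(S'+\frac{f'}f\Big)\varphi'=e^{-2S/\ell}\Big((p-1)e^{-2q\varphi/\ell}-(q-1)e^{2p\varphi/\ell}\Big).$$

The constant $\varphi_*$ solves this equation, and $\varphi=\varphi_*$ on $(3,4)$. Uniqueness forces $\varphi\equiv\varphi_*$, which contradicts $\psi\ne0$.

*Step 3: an extension to $\Sigma$ with $R\ge-c$ outside $\{r<2\}$.*

For $5\le r\le8$ we again have $\gamma=dr^2+\rho^2\sigma$, with $\rho'>0$. Write this as $U^{-1}d\rho^2+\rho^2\sigma$. The scalar curvature of such a metric is

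$$R=\ell\rho^{-\ell}\,\partial_\rho\big(\rho^{\ell-1}(1-U)\big).$$

Hence $U$ equals $U_0=1+\tau^2\rho^2-\mu\rho^{1-\ell}$ for some constant $\mu$. This function stays positive for all larger $\rho$: it is increasing if $\mu\ge0$, and it exceeds one if $\mu<0$.

Choose $\rho_1>\rho(8)$ with $U_0>1$ on $[\rho_1,\infty)$. Continue the metric with $U=1+\chi(U_0-1)$, where $\chi$ decreases from one to zero on $[\rho_1,2\rho_1]$. Then

$$R=-c\chi-\ell\chi'(U_0-1)/\rho\ \ge\ -c,$$

and the metric is exactly the cone for $\rho\ge2\rho_1$.

Now take any metric on $\Sigma$ that is exactly conical near each end. Its scalar curvature is bounded. After multiplication by a large constant, it satisfies $R\ge-c$ and is conical on $\{\rho\le3\rho_1\}$ in each end. Replace each region $\{\rho\le2\rho_1\}$ by the one just built, and call the result $\gamma$.

The set $X=\Sigma\setminus\bigcup\{r<2\}$ is a compact manifold with boundary. On it $R(\gamma)\ge-c$, with equality on the collars $\{2\le r\le8\}$.

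*Step 4: achieving $R=-c$ on $X$.*

Apply Lemma B in the interior of $X$, with the open set $\{R(\gamma)>-c\}$. For large $i$ we obtain metrics $\gamma_i$ on $X$, equal to $\gamma$ on $\{2\le r\le7\}$, with

$$-c-1/i\le R(\gamma_i)\le-c.$$

Consider the problem

$$-\tfrac{4(n-1)}{n-2}\Delta_{\gamma_i}u+R(\gamma_i)u+cu^{\frac{n+2}{n-2}}=0,\qquad u|_{\partial X}=1 .$$

The constant $1$ is a subsolution, and the constant $(1+1/(ci))^{(n-2)/4}$ is a supersolution. So there is a smooth solution $u_i$ between them. The metric $\tilde\gamma_i=u_i^{4/(n-2)}\gamma_i$ has scalar curvature $-c$.

On $\{2\le r\le7\}$ the equation does not depend on $i$, and $u_i\to1$ uniformly. Interior elliptic estimates give $\tilde\gamma_i\to\gamma$ in $C^\infty(\overline\Omega)$.

By Step 2, Lemma C applies in each annulus $\Omega$ for large $i$. It yields a metric of scalar curvature $-c$ on $X$ which equals $\gamma$ for $r\le3$ and equals $\tilde\gamma_i$ beyond the annuli. Let $K$ be $\tau$ times this metric on $X$, and keep the data of Step 1 on $\{r\le2\}$. The result is a smooth solution of (12). Scaling back finishes the proof. ∎

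## 5. The Transition Construction: Proof of Theorem 1

Choose $x_1>0$ so that the data of Proposition 6 agree with the local solutions on $\{x<4x_1\}$ in each end. Let $\mathcal D$ be a vacuum development of these data, and let $Y$ be the compact set $\Sigma\setminus\bigcup\{x<x_1\}$.

By Lemma D, for small $T$ the region $\{|t|\le T,\ x_1\le x\le3x_1\}$ of each local solution embeds isometrically in $\mathcal D$, compatibly with the data. Extend $\partial_t$ from $\{x_1\le x\le2x_1\}$ to a future timelike vector field near $Y$. After decreasing $T$, its flow embeds $[-T,T]\times Y$ in $\mathcal D$ with spacelike slices.

The pulled back metric solves (1), and it agrees with the local solutions for $x_1\le x\le2x_1$. We may therefore attach to $[-T,T]\times Y$ the regions

$$\{(\xi,\eta):\ |t|\le T,\ x\le2x_1\},$$

with the metrics of Proposition 5. This is the standard construction of the trace $W$ and its Morse function [M, §3]. The points $P_j$ are the origins of the attached regions. This proves (i).

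The estimate in (ii) holds because $w\in\mathcal S^2$. For $t\le0$ we have $a\lesssim x$. For $t>0$ we have $a\lesssim x+\lambda$ and $\lambda\lesssim t\le|\xi|^2$. In both cases $a\lesssim|\xi|(|\xi|+|\eta|)$, and likewise $b\lesssim|\eta|(|\xi|+|\eta|)$. Also $|dt|+|dx|\lesssim|\xi|+|\eta|$. Thus $g=O(|\xi|^2+|\eta|^2)$, and $g$ extends continuously by zero at $P_j$.

Next let $t_0\to0^\pm$, and set $t=t_0+\lambda(t_0)\hat t$ and $x=\lambda(t_0)y$. By (4), $\lambda(t)/\lambda(t_0)\to1$ in $C^\infty_{\rm loc}$ as a function of $\hat t$. Since $w\in\mathcal S^2$,

$$\lambda(t_0)^{-2}g\to-d\hat t^{\,2}+Q_\pm .$$

The convergence is locally uniform, and it is smooth on $\{y>0\}$. The metric $Q_\pm$ is not flat, because its central sphere is round and totally geodesic. So the Kretschmann scalar of $g$ takes values of size $\lambda(t_0)^{-4}$. This proves (ii).

For (iii) it suffices to work near $P_j$. In an orthonormal frame, the curvature of (2) is given, up to signs, by

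$$e^{-2\omega}\Box\omega,\qquad \frac{\nabla^2a}a,\qquad e^{-2\omega}\langle A,B\rangle,\qquad e^{-2A}-e^{-2\omega}\langle A,A\rangle,$$

and the analogous terms with $b$. Here $\nabla^2$ is the Hessian in the $(t,x)$ plane. After multiplication by $x^2$, each component differs from that of the static profile at the same time by an element of $\mathcal S^1$. Therefore

$$|\operatorname{Riem}|\lesssim(x+\lambda)^{-2}+x^{-1-\delta},\qquad|K|\lesssim x^{-\delta}.$$

The volume density of a slice is $O\big(x^2(x+\lambda)^{\ell-2}\big)$, and $\ell\ge4$. The integral bounds follow on taking $\delta$ small.

For any small $x_2>0$, the slices converge smoothly outside $\{x<x_2\}$ as $t\to0$. Each component of $\{x\le x_2\}$ has diameter $O(x_2+\lambda)$. This gives the Gromov–Hausdorff convergence and completes the proof. ∎

*Proof of Corollary 2.* The handles allowed in Theorem 1 are those of index $3,\dots,n-2$. For a cobordism built from such handles, both $(W,M)$ and $(W,M')$ are 2-connected. Orientations and spin structures therefore extend from either end, which gives necessity in (a).

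For sufficiency we follow Gromov and Lawson [GL]. By interior surgery we make the cobordism simply connected. We also arrange that $\pi_2(W)=0$ in the spin case, and that $w_2:\pi_2(W)\to\mathbb Z/2$ is an isomorphism in the non-spin case. Then

$$H_k(W,M)=H_k(W,M')=0\qquad\text{for }k\le2.$$

By duality, $H_k(W,M)=0$ for $k\ge n-1$, and $H_{n-2}(W,M)\cong H^3(W,M')$ is free. Lemma E gives a decomposition with handles of index $3,\dots,n-2$ only. Handles of equal index can be attached simultaneously, so we apply Theorem 1 once for each index.

Part (b) follows because every closed spin five-manifold is a spin boundary. For (c), every homotopy seven-sphere bounds a manifold obtained from $D^8$ by attaching 4-handles [KM]. It therefore arises from $S^7$ by surgery on disjoint framed three-spheres. ∎

## 6. Appendix

**Lemma A** (Böhm [B]). *For $p,q\ge2$, the smooth complete Ricci-flat metrics $Q_\pm$ exist. The functions $a_-,b_+$ are odd with derivative one at $y=0$, and $b_-,a_+$ are even. For some $\kappa>0$ and all $l\ge0$,*

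$$|(y\partial_y)^l(m_\pm-m_\infty)|\le C_l\min\{1,y^{-\kappa}\}.$$

*Proof.* Existence is proved in [B], and the parities express smoothness at $y=0$. We recall the convergence argument in order to obtain the estimate in this form. Put $\varrho=e^{S/\ell}$, $\varphi=A-B$ and

$$\mathcal V(\varphi)=p(p-1)e^{-2q\varphi/\ell}+q(q-1)e^{2p\varphi/\ell}.$$

Let a prime denote $\partial_y$ and a dot denote $\varrho\,\partial_y$. The static equations give

$$\ell(\ell-1)\varrho'^2=\frac{pq}\ell\dot\varphi^2+\mathcal V(\varphi),\qquad \ddot\varphi+(\ell-1)\varrho'\dot\varphi+\frac\ell{2pq}\frac{d\mathcal V}{d\varphi}=0 .$$

The function $\mathcal V$ is positive, proper and strictly convex, with its minimum at $\varphi_*$. So $\varrho'$ stays positive, and $\varphi$ is a damped oscillator whose decreasing energy is $\ell(\ell-1)\varrho'^2$. In particular $\int^\infty dy/\varrho=\infty$. LaSalle's principle gives $(\varphi,\dot\varphi)\to(\varphi_*,0)$. Hence $\varrho'$ and $\varrho/y$ have the same positive limit, and $m_\pm\to m_\infty$.

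The vector $m_\pm$ solves the autonomous system

$$y\partial_ym_i=m_i-(pm_1+qm_2)m_i+m_{i+2},\qquad y\partial_ym_{i+2}=2(1-m_i)m_{i+2},\qquad i=1,2 .$$

Its linearization at $m_\infty$ has characteristic polynomial

$$\big(s^2+(\ell-1)s+2(\ell-1)\big)(s+1)(s+2\ell-2).$$

All roots have negative real part, so the convergence is exponential in $\log y$. Differentiating the system gives the bounds for $l\ge1$. ∎

**Lemma B** (Lohkamp [L, Theorem 1]). *Let $(X,\gamma)$ be a Riemannian manifold of dimension at least three, and let $O\subset X$ be open. Let $f$ be smooth, with $f<R(\gamma)$ on $O$ and $f=R(\gamma)$ elsewhere. For every $\delta>0$ there is a smooth metric $\gamma'$ which equals $\gamma$ outside the $\delta$-neighborhood of $O$ and satisfies $f-\delta\le R(\gamma')\le f$.*

**Lemma C** (Corvino [Co]; for this form see [CD], [D]). *Let $\Omega$ be a relatively compact, smoothly bounded domain in a Riemannian manifold $(X,\gamma)$. Suppose that $\gamma$ has constant scalar curvature near $\overline\Omega$, and that (14) has only the zero solution on $\Omega$. Let $\chi$ be a smooth cutoff which is locally constant, with values $0$ or $1$, near $\partial\Omega$. Let $\tilde\gamma$ be a smooth metric near $\overline\Omega$ with the same constant scalar curvature. If $\tilde\gamma$ is sufficiently close to $\gamma$ in $C^\infty(\overline\Omega)$, there is a smooth tensor $h$, supported in $\overline\Omega$, such that $\chi\gamma+(1-\chi)\tilde\gamma+h$ is a metric with that scalar curvature.*

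**Lemma D** (Choquet-Bruhat; see [CBG]). *Every smooth solution of (12) has a smooth globally hyperbolic vacuum development. Two developments of the same data are isometric near the initial surface, by an isometry that fixes that surface.*

**Lemma E** (Smale [Sm]). *Let $W$ be a simply connected cobordism of dimension at least six between simply connected closed manifolds $M$ and $M'$. Write each $H_k(W,M)$ as a sum of cyclic groups. Then $W$ has a handle decomposition on $M$ with one $k$-handle for each infinite summand of $H_k(W,M)$, and one $k$-handle and one $(k+1)$-handle for each finite summand.*
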